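\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\zend}{z_{\mathit{end}}}
\newcommand{\OptLE}{\mathsf{OptLE}}

\begin{document}
\title{A Short Proof that Optimal LZ-End Parsing is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An LZ-End parsing cuts a string into phrases, each of which is a new symbol or a copy of an earlier substring that stops where some phrase stops.
Deciding whether a string has such a parsing with at most $k$ phrases is known to be NP-complete [Bannai et al.,~2023].
We give a simpler proof of this theorem.
Our reduction from the vertex cover problem writes one word of $13$ symbols for each edge, and nothing else.
For a graph with $m$ edges and vertex cover number $\tau$, an optimal parsing of the resulting string has exactly $9m+\tau$ phrases.
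\end{abstract}

\section{Introduction}
The LZ77 parsing~\cite{LZ77} compresses a string by cutting it into phrases that are new symbols or copies of earlier substrings.
To support fast extraction of substrings, Kreft and Navarro~\cite{KN13} introduced LZ-End, in which a copied substring must finish at the end of a phrase.
Always taking the longest available phrase is optimal for LZ77.
It is not optimal for LZ-End, because one additional phrase end may enable many later copies.
Bannai, Funakoshi, Kurita, Nakashima, Seto and Uno~\cite{BFKNSU23} proved that computing the minimum number $\zend$ of phrases is NP-hard.

Their reduction turns a connected graph of minimum degree at least two, with $n$ vertices and $m$ edges, into a string of length $19n+37m$.
The string is built from six kinds of substrings and many unique separators.
Its central part has a gadget for each vertex, which runs through all the incident edges and can be parsed in two ways that are shifted against each other.
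The proof determines the optimal parsings of these gadgets, checks that the parsing of the preparatory parts can be fixed, and finally repairs a set of vertices that may fail to be a cover.

In this work, we prove the same theorem by concatenating the words
\[
    ee\$e \cdot u\$eee \cdot v\$ee
\]
over all edges $e=\{u,v\}$ of an arbitrary graph. The proof becomes simpler in three ways.
\begin{enumerate}
    \item There are no vertex gadgets and no unique separators. A vertex $x$ is selected by cutting one occurrence of $x\$$ into two phrases.
    \item Every lower bound on a number of phrases comes from inspecting substrings of length two and three in this one word.
    \item A vertex cover is read off directly from any parsing, optimal or not. No exchange or repair argument is needed.
\end{enumerate}
Section~\ref{sec:preliminaries} fixes the definitions, and Section~\ref{sec:hardness} contains the proof.
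The only outside result it uses is the NP-completeness of the vertex cover problem.

\subsection*{Related work}
The closest earlier work is~\cite{BFKNSU23}, and we know of no other proof of its theorem.
From it we keep the choice of the vertex cover problem, the use of vertex symbols, edge symbols and $\$$, and the idea of testing an edge by a word that can be copied only if a suitable phrase end exists (there $\$e^3$, here $\$ee$).
Paying one unit for a vertex in order to save on its edges goes back to the reductions for macro schemes by Storer and Szymanski~\cite{SS82} and for grammars by Charikar et al.~\cite{CLL05}.

Cicalese and Ugazio~\cite{CU24} proved hardness for a different variant, the bounded access LZ parsing.
Their edge gadget resembles the last two factors of ours: it has one half for each end point, and the second half may copy from the first.
Their reduction also uses vertex gadgets and separators.
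Bille et al.~\cite{BGJLTZ26} recently showed that $\zend$ can exceed the size of the non-overlapping LZ77 parsing by a logarithmic factor.
Their argument examines the earliest phrase end of a given kind, as does one step of ours.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Strings}
We write $xy$ or $x\cdot y$ for the concatenation of strings $x$ and $y$, and $\prod$ for the concatenation of a sequence of strings.
An occurrence of a substring is \emph{leftmost} if no occurrence of the same substring starts before it.
A \emph{parsing} of a string $w$ is a sequence of non-empty strings $q_1,\ldots,q_t$, its \emph{phrases}, with $w=q_1\cdots q_t$.
Its \emph{size} is $t$, and we display it as $q_1\mid\cdots\mid q_t$.

\subsection{LZ-End parsing}
We use the same notion as~\cite{BFKNSU23}: phrases need not be longest, and no explicit symbol is appended to a copy.

\begin{definition}[LZ-End parsing]
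A parsing $q_1,\ldots,q_t$ of $w$ is an \emph{LZ-End parsing} if every $q_i$ is the leftmost occurrence of a single symbol, or is a suffix of $q_1\cdots q_j$ for some $j<i$.
In the second case, that suffix is a \emph{source} of $q_i$.
An LZ-End parsing of minimum size is \emph{optimal}, and $\zend(w)$ denotes its size.
\end{definition}

Two facts are immediate from the definition.
\begin{description}
    \item[(F1)] No phrase contains the leftmost occurrence of a string of length at least two, since its source would contain an earlier occurrence.
    \item[(F2)] A single symbol is always allowed as the next phrase, since the leftmost occurrence of a symbol is a phrase by itself and is a source for all later ones.
\end{description}

\subsection{Graphs}
All graphs $G=(V,E)$ are undirected and simple.
A set $U\subseteq V$ that meets every edge is a \emph{vertex cover}, and $\tau_G$ is the least size of such a set.
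Given $G$ and an integer $k$, it is NP-complete to decide whether $\tau_G\le k$~\cite{GJ79}.

\section{NP-hardness of computing the optimal LZ-End parsing} \label{sec:hardness}

As in~\cite{BFKNSU23}, the alphabet in the following problem may grow with the input.

\begin{problem}[$\OptLE$]
The input is a string $w$ and an integer $k$. Decide whether $\zend(w)\le k$.
\end{problem}

\begin{theorem}[Bannai et al.~\cite{BFKNSU23}] \label{thm:main}
$\OptLE$ is NP-complete.
\end{theorem}

\begin{proof}
A proposed parsing can be checked in polynomial time, so $\OptLE$ is in NP.

Let $G=(V,E)$ be a graph with $m$ edges.
Our symbols are the vertices, the edges, and $\$$.
For each edge $e$, name its end points $u$ and $v$ in either order, and define three \emph{blocks}
\[
    A_e = ee\$e, \qquad B_e = u\$eee, \qquad C_e = v\$ee .
\]
Let $W_G=\prod_{e\in E}A_eB_eC_e$, with the edges in any order. We prove that
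\begin{equation} \label{eq:main}
    \zend(W_G)=9m+\tau_G .
\end{equation}
Then $(G,k)\mapsto(W_G,\,9m+k)$ is a polynomial-time reduction from the vertex cover problem.

\medskip\noindent\emph{From a vertex cover to a parsing.}
Given a vertex cover $U$, cut the blocks of each edge into nine pieces:
\[
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c}
     & A_e & B_e & C_e \\[2pt]
    \text{if } u\in U:
     & e\mid e\mid \$\mid e & u\$\mid ee\mid e & v\mid \$ee \\[2pt]
    \text{otherwise (so } v\in U\text{)}:
     & e\mid e\mid \$\mid e & u\mid \$e\mid ee & v\$\mid ee
\end{array}
\]
Single symbols are allowed by (F2).
The pieces $ee$ and $\$e$ have sources in $A_e$, and the piece $\$ee$ in the first row has a source in $B_e$.
Every other piece is $x\$$ for some $x\in U$.
For each such $x$, cut the first piece $x\$$ into $x\mid\$$, which makes it a source for all later ones.
The result is an LZ-End parsing of size at most $9m+|U|$.

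\medskip\noindent\emph{From a parsing to a vertex cover.}
Take any LZ-End parsing of $W_G$.
The symbol $e$ appears only in $A_eB_eC_e$, and any symbol adjacent to this word belongs to another edge.
Since also $u\ne v$, the following are leftmost occurrences in $W_G$:
\begin{itemize}
    \item the two symbols around any border between blocks ($eu$, $ev$, and $ee'$ for the next edge $e'$);
    \item the substrings $ee$, $e\$$ and $\$e$ of $A_e$;
    \item the substrings $u\$e$, $\$ee$ and $eee$ of $B_e$, and the prefix $v\$e$ of $C_e$.
\end{itemize}
By (F1), no phrase crosses a border, and $A_e$ has four phrases.
Also by (F1), all phrases of $B_e$ and the first phrase of $C_e$ have length at most two.
Hence $B_e$ has at least three phrases and $C_e$ has at least two.
Call $B_e$ \emph{heavy} if it has more than three phrases, and $C_e$ \emph{heavy} if it has more than two.
Let $U\subseteq V$ be the set of first symbols of heavy blocks.
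The parsing then has size at least $9m+|U|$, and it remains to show that $U$ is a vertex cover.

First, \emph{if $x\in V$ and $x\$$ is a phrase, then $x\in U$.}
Consider the source of the first phrase equal to $x\$$.
Vertex symbols appear only at the starts of blocks, so this source is a prefix of $B_f$ or $C_f$ for some edge $f$.
It thus begins and ends at phrase borders.
It is not itself a phrase, so it is parsed as $x\mid\$$.
The rest of the block needs two more phrases in the case of $B_f$, and one more in the case of $C_f$.
In both cases the block is heavy, so $x\in U$.

Now suppose that an edge $e$ has $u,v\notin U$.
Then $B_e$ and $C_e$ are not heavy, and neither $u\$$ nor $v\$$ is a phrase.
With the length bounds above, this forces
\[
    B_e = u\mid \$e\mid ee, \qquad C_e = v\mid \$ee .
\]
But the only earlier occurrence of $\$ee$ lies in $B_e$ and ends in the middle of the phrase $ee$.
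So the last phrase of $C_e$ has no source, a contradiction.
Therefore $U$ is a vertex cover, which proves~\eqref{eq:main}.
\end{proof}

For example, let $G$ be the path with edges $e=\{a,b\}$ and $f=\{b,c\}$.
The cover $\{b\}$ gives the following optimal parsing of size $9\cdot2+1=19$, in which $C_e$ is the only heavy block:
\[
    \underbrace{e\mid e\mid\$\mid e}_{A_e}\mid
    \underbrace{a\mid\$e\mid ee}_{B_e}\mid
    \underbrace{b\mid\$\mid ee}_{C_e}\mid
    \underbrace{f\mid f\mid\$\mid f}_{A_f}\mid
    \underbrace{b\$\mid ff\mid f}_{B_f}\mid
    \underbrace{c\mid\$ff}_{C_f}.
\]

\section{Conclusions}
We have reproved the NP-completeness of $\OptLE$ with a single word of $13$ symbols per edge.

The construction also shows where the difficulty lies.
Fact (F1) holds for LZ77 as well, so every LZ77 parsing of $W_G$ has at least $9m$ phrases.
The parsing $u\mid\$e\mid ee\mid v\mid\$ee$ of $B_eC_e$, which failed for LZ-End, is allowed in LZ77 and attains this bound.
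Hence $\tau_G$ is exactly the number of phrases that the LZ-End restriction adds to LZ77 on $W_G$.

Like the original reduction, ours uses an alphabet that grows with the graph.
It does not address the question, raised in~\cite{BFKNSU23}, of hardness over a small alphabet.

\end{document}
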